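\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\title{Complete co-analytic ideals from the reduction property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beros proved that there is a co-analytic ideal to which every co-analytic ideal is weak Rudin--Keisler reducible. His proof builds an infinite sequence of co-analytic sets and chooses a new rank on each. We replace this recursion by one application of the reduction theorem and one explicit definition. The same lemma gives Hjorth's universal $\Pi^1_1$ set for co-analytic equivalence relations, without admissible ordinals or the $s$-$m$-$n$ theorem. It also gives the extensions of both results under projective determinacy.
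\end{abstract}

\maketitle

\section{Introduction}

An \emph{ideal} on a countably infinite set $D$ is a family $I\subseteq\Pow(D)$ such that $\emptyset\in I$ and
\begin{equation}\label{eq:ideal}
x,y\in I\ \text{ and }\ z\subseteq x\cup y\quad\Longrightarrow\quad z\in I .
\end{equation}
It is \emph{proper} if it contains all finite sets and does not contain $D$. We identify $D$ with $\omega$ by a bijection, and $\Pow(D)$ with $2^\omega$.

For ideals $I$ and $J$ on $\omega$, write $I\le_{\rm wRK}J$ if there are an infinite $A\subseteq\omega$ and a map $f\colon A\to\omega$ such that $x\in I\iff f^{-1}[x]\in J$ for all $x\subseteq\omega$. An ideal $J$ in a pointclass $\Gamma$ is a \emph{wRK-complete} $\Gamma$ ideal if $I\le_{\rm wRK}J$ for every ideal $I\in\Gamma$.

A pointclass $\Gamma$ has the \emph{reduction property} if for all subsets $A,B\in\Gamma$ of the same space there are disjoint $P,Q\in\Gamma$ with $P\subseteq A$, $Q\subseteq B$ and $P\cup Q=A\cup B$. Throughout, $n\ge1$, and PD is projective determinacy. Our main purpose is to give a short proof of the following theorem.

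\begin{theorem}\label{thm:pi}
There is a wRK-complete $\bP^1_1$ ideal. More generally, there is a wRK-complete $\bP^1_n$ ideal whenever $\bP^1_n$ has the reduction property, and hence for all odd $n$ under PD. The ideal can be taken to be proper and uncountable.
\end{theorem}

Its two companion theorems then take a few lines each.

\begin{theorem}\label{thm:sigma}
For every $n$ there is a wRK-complete $\bS^1_n$ ideal. It can be taken to be proper and uncountable.
\end{theorem}

\begin{theorem}\label{thm:eq}
Suppose that the lightface class $\Pi^1_n$ has the reduction property, as it does for $n=1$ and, under PD, for all odd $n$. Then there is a lightface $\Pi^1_n$ set $E\subseteq(2^\omega)^3$ whose sections $E_\tau$ are exactly the $\bP^1_n$ equivalence relations on $2^\omega$.
\end{theorem}

\subsection*{Previous work}
Theorem~\ref{thm:eq} for $n=1$ is due to Hjorth \cite{Hj}, whose proof uses admissible ordinals. Beros \cite{B} proved Theorem~\ref{thm:sigma}, and proved Theorems~\ref{thm:pi} and~\ref{thm:eq} for $n=1$ and, under PD, for odd $n$. His argument assumes the prewellordering property, that is, the existence of ranks. There are also wRK-complete $F_\sigma$ ideals \cite{B0} and analytic P-ideals \cite{BL}.

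The simplest earlier proofs of Theorems~\ref{thm:pi}--\ref{thm:eq} that we know are those in \cite{B}. The main difficulty is to parametrize the co-analytic ideals. Beros starts from a universal set and recursively builds co-analytic sets $\mathcal A^{(0)}\supseteq\mathcal A^{(1)}\supseteq\cdots$. At each stage he chooses a rank on $\mathcal A^{(k)}$ and uses it to delete elements that witness a failure of the ideal axioms. The parametrization is $\bigcap_k\mathcal A^{(k)}$. He runs a second, more elaborate recursion for proper uncountable ideals. He runs a third for equivalence relations, and makes it effective by means of good universal systems and the $s$-$m$-$n$ theorem.

\subsection*{What is new}
The new ingredient is Lemma~\ref{lem:main}. It defines a directed graph and keeps those points from which no path leaves the universal set. This simplifies the proof in four ways.
\begin{enumerate}
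\item There is no recursive construction. A single application of reduction replaces the infinite sequence of ranks. Reduction is an immediate consequence of the prewellordering property, so we assume nothing that \cite{B} does not.
\item The definition is a single formula, so the lightface version needs no further argument. Good universal systems and the $s$-$m$-$n$ theorem are not used.
\item Ideals and equivalence relations are instances of the same lemma.
\item Proper uncountable complete ideals need no separate construction.
\end{enumerate}
We retain three ideas from \cite{B}: shrinking a universal set without changing its good sections, making one of two premises responsible for their consequences, and placing ideals along the branches of $2^{<\omega}$. We carry out the last with an upper-limit map that serves for both $\bP^1_n$ and $\bS^1_n$.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:pi}, and Section~\ref{sec:more} proves the companion results. An appendix, on which nothing else depends, shows that the reduction hypothesis cannot be omitted: there is no wRK-complete $\bP^1_2$ ideal.

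\subsection*{Standard facts}
A \emph{space} is a finite power of $2^\omega$. For $U\subseteq2^\omega\times X$ we write $U_\tau=\{x:(\tau,x)\in U\}$. Outside the appendix we use only the following textbook facts; see \cite[\S\S35, 37, 39]{K} and \cite[Chapters 3, 4, 6]{M}.
\begin{itemize}
\item[(F1)] The classes $\Sigma^1_n$ and $\Pi^1_n$, lightface or boldface, contain the arithmetical sets. They are closed under finite unions and intersections, number quantifiers and recursive substitutions. The former is closed under existential, and the latter under universal, quantification over $2^\omega$. The boldface classes are also closed under countable unions and intersections and under Borel preimages.
\item[(F2)] For each space $X$ there is a \emph{universal} lightface $\Pi^1_n$ set $U\subseteq 2^\omega\times X$: its sections are exactly the $\bP^1_n$ subsets of $X$. The same holds for $\Sigma^1_n$.
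\item[(F3)] The classes $\Pi^1_1$ and $\Sigma^1_2$, lightface or boldface, have the reduction property. Under PD, so do $\Pi^1_n$ for odd $n$ and $\Sigma^1_n$ for even $n$.
\end{itemize}

\section{Proof of the main theorem}\label{sec:main}

Given $R\subseteq X^3$, call a set $A\subseteq X$ \emph{$R$-closed} if $x,y\in A$ and $R(x,y,z)$ imply $z\in A$.

\begin{lemma}\label{lem:main}
Let $\Gamma$ be $\Pi^1_n$ or $\bP^1_n$, and suppose that $\Gamma$ has the reduction property. Let $X$ be a space, let $R\subseteq X^3$ be arithmetical, and let $U\subseteq2^\omega\times X$ be in $\Gamma$. Then there is $V\subseteq U$ in $\Gamma$ such that every $V_\tau$ is $R$-closed, and $V_\tau=U_\tau$ whenever $U_\tau$ is $R$-closed.
\end{lemma}

\begin{proof}
Apply reduction to the sets $\{(\tau,x,y):x\in U_\tau\}$ and $\{(\tau,x,y):y\in U_\tau\}$, obtaining $P$ and $Q$ respectively. For each $\tau$ define a directed graph on $X$ as follows. For every $(x,y,z)\in R$, draw
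\[
\text{an arrow } x\to_\tau z\ \text{ if }(\tau,x,y)\notin P,
\qquad
\text{an arrow } y\to_\tau z\ \text{ if }(\tau,x,y)\notin Q .
\]
Put
\[
x\in V_\tau\iff\text{every path }x=x_0\to_\tau\cdots\to_\tau x_k\ \ (k\ge0)\text{ ends in }U_\tau .
\]
Taking $k=0$ shows that $V\subseteq U$.

\emph{$V$ is in $\Gamma$.} The relation $u\to_\tau z$ is defined from $R$ and the complements of $P$ and $Q$ by one existential quantifier, so it belongs to the dual class of $\Gamma$. A finite path can be coded by its length and one real. So by (F1), the statement ``some path from $x$ ends outside $U_\tau$'' also belongs to the dual class.

\emph{$V_\tau$ is $R$-closed.} Let $x,y\in V_\tau$ and $R(x,y,z)$. Since $P$ and $Q$ are disjoint, $x\to_\tau z$ or $y\to_\tau z$. So every path from $z$ is the tail of a path from $x$ or from $y$, and therefore ends in $U_\tau$. Thus $z\in V_\tau$.

\emph{If $U_\tau$ is $R$-closed, then no arrow leaves $U_\tau$, so $V_\tau=U_\tau$.} Consider an arrow $x\to_\tau z$ of the first kind, drawn for $(x,y,z)\in R$, with $x\in U_\tau$. The triple $(\tau,x,y)$ lies in $P\cup Q$ but not in $P$, so it lies in $Q$. Hence $y\in U_\tau$, and so $z\in U_\tau$. The argument for arrows of the second kind is symmetric.
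\end{proof}

The complete ideal will live on $D=2^{<\omega}\times\omega$. For $\tau\in2^\omega$ let $b_\tau=\{\tau\res k:k\in\omega\}$. Under the projection $f_\tau\colon b_\tau\times\omega\to\omega$, the preimage of $x\subseteq\omega$ is $b_\tau\times x$. For $Y\subseteq D$ let
\[
L_\tau(Y)=\{m\in\omega:(\tau\res k,m)\in Y\text{ for infinitely many }k\}.
\]
The map $(\tau,Y)\mapsto L_\tau(Y)$ is Borel. Each $L_\tau$ preserves $\emptyset$ and finite unions, so the preimage of an ideal under $L_\tau$ is an ideal. Since distinct branches have finite intersection, for all $s\in 2^{<\omega}$ and $x\subseteq\omega$ we have
\begin{equation}\label{eq:L}
L_\sigma(b_\tau\times x)=
\begin{cases}x&\text{if }\sigma=\tau,\\ \emptyset&\text{if }\sigma\ne\tau,\end{cases}
\qquad\qquad
L_\sigma(\{s\}\times\omega)=\emptyset .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
Apply Lemma~\ref{lem:main} to a universal $\bP^1_n$ set $U\subseteq2^\omega\times\Pow(\omega)$, taking $R(x,y,z)$ to be $z\subseteq x\cup y$. By \eqref{eq:ideal}, each $I_\tau=V_\tau\cup\{\emptyset\}$ is an ideal, and every $\bP^1_n$ ideal equals some $I_\tau$. Let
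\begin{equation}\label{eq:J}
J=\{Y\subseteq D: L_\sigma(Y)\in I_\sigma\text{ for all }\sigma\in2^\omega\}.
\end{equation}
This is an intersection of ideals, hence an ideal, and it is $\bP^1_n$ by (F1). By \eqref{eq:L},
\[
b_\tau\times x\in J\iff x\in I_\tau ,
\]
so $f_\tau$ witnesses $I_\tau\le_{\rm wRK}J$. Thus $J$ is wRK-complete.

By \eqref{eq:L} again, $J$ contains every $\{s\}\times\omega$, so it is uncountable and contains all finite sets. Finally $D\notin J$, because $L_\sigma(D)=\omega$ and some $I_\sigma$ equals $\{\emptyset\}$.
\end{proof}

\section{The companion results}\label{sec:more}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Let $U\subseteq2^\omega\times\Pow(\omega)$ be a universal $\bS^1_n$ set. Let $J$ be the ideal on $D$ generated by the sets $b_\sigma\times x$ with $x\in U_\sigma$, together with the sets $\{s\}\times\omega$. It is $\bS^1_n$ by (F1), it is uncountable, and it contains all finite sets.

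Let $I=U_\tau$ be an ideal. If $x\in I$, then $b_\tau\times x\in J$ by definition. Conversely, by \eqref{eq:L} every generator of $J$ lies in the ideal $L_\tau^{-1}(I)$, so $J\subseteq L_\tau^{-1}(I)$. Hence $b_\tau\times x\in J$ implies $x\in I$. Thus $f_\tau$ witnesses $I\le_{\rm wRK}J$. Taking $I=\{\emptyset\}$ shows that $D\notin J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Let $X=2^\omega\times2^\omega$, and let $R$ consist of all triples
\[
\bigl((a,b),(b,c),(a,c)\bigr)\qquad\text{and}\qquad\bigl((a,b),(a,b),(b,a)\bigr).
\]
The $R$-closed sets are the symmetric transitive relations. Apply Lemma~\ref{lem:main}, with the lightface class $\Gamma=\Pi^1_n$, to a universal set $U\subseteq2^\omega\times X$. Put $E_\tau=V_\tau\cup\{(a,a):a\in2^\omega\}$. Then $E$ is $\Pi^1_n$, every $E_\tau$ is an equivalence relation, and $E_\tau=U_\tau$ whenever $U_\tau$ is an equivalence relation.
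\end{proof}

As in \cite{Hj,B}, a complete $\bP^1_n$ equivalence relation follows at once. Declare $(\sigma,a)$ and $(\tau,b)$ equivalent if $\sigma=\tau$ and $(a,b)\in E_\tau$. The continuous map $a\mapsto(\tau,a)$ reduces $E_\tau$ to this relation.

The next parametrization is proved in \cite[\S4]{B} as a step towards proper uncountable complete ideals. We did not need it, but it too follows from the lemma.

\begin{proposition}
If $\bP^1_n$ has the reduction property, there is a $\bP^1_n$ set $K$ whose sections are exactly the proper uncountable $\bP^1_n$ ideals on $\omega$.
\end{proposition}

\begin{proof}
Let $U$ be a universal $\bP^1_n$ set. Let $\tau\mapsto(\sigma_\tau,a_\tau)$ be a Borel surjection from $2^\omega$ onto $2^\omega\times\{a\subseteq\omega:a\text{ is infinite and coinfinite}\}$. Apply Lemma~\ref{lem:main} to the relation $z\subseteq x\cup y$ and the set $U'$ given by $U'_\tau=\{x\in U_{\sigma_\tau}:x\cup a_\tau\text{ is coinfinite}\}$. Put
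\[
K_\tau=\{x: x\setminus(a_\tau\cup u)\in V_\tau\cup\{\emptyset\}\text{ for some finite }u\subseteq\omega\}.
\]
Then $K$ is $\bP^1_n$, and $K_\tau$ is an ideal containing $a_\tau$ and all finite sets. It omits $\omega$, since $\omega\setminus(a_\tau\cup u)$ is nonempty and is not in $U'_\tau$. Conversely, a proper uncountable $\bP^1_n$ ideal $I$ contains an infinite coinfinite set. Choose $\tau$ with $a_\tau\in I=U_{\sigma_\tau}$. Then $I=U'_\tau=V_\tau=K_\tau$.
\end{proof}

\appendix
\section{The reduction hypothesis cannot be omitted}

Facts (F1) and (F2) hold at every level. The following result shows that they do not suffice for Theorem~\ref{thm:pi}. The diagonalization is modelled on the proof by Ianovski, Miller, Ng and Nies \cite{IMNN} that there is no complete $\Pi^0_2$ equivalence relation on $\omega$ under computable reducibility.

\begin{proposition}
If $n\ge2$ and $\bS^1_n$ has the reduction property, then there is no wRK-complete $\bP^1_n$ ideal. In particular there is none for $n=2$, and under PD there is one if and only if $n$ is odd.
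\end{proposition}

\begin{proof}
Let $\Omega_k$ be the finite set of functions $\{0,1\}^k\to\{0,1\}$, and let $\Omega=\bigcup_k\Omega_k$. For $x\subseteq\Omega$ put $\mu_k(x)=|x\cap\Omega_k|/|\Omega_k|$, and let $N$ be the Borel ideal $\{x:\mu_k(x)\to0\}$. For $w\in2^\omega$, $i<2$, and a finite partial function $p$ from $2^\omega$ to $2$, put
\[
z^i_w=\bigcup_k\{h\in\Omega_k:h(w\res k)=i\},\qquad Z_p=\bigcup_{w\in\dom p}z_w^{p(w)} .
\]
Given finitely many distinct $w$, the values $h(w\res k)$ are independent fair bits under $\mu_k$ for all large $k$.

\begin{claim}
Let $c\colon2^\omega\times2^\omega\to2$ have $\bD^1_n$ graph, and put
\[
F_\tau=\{x\subseteq\Omega: x\setminus Z_p\in N\text{ for some finite }p\subseteq c(\tau,\cdot)\}.
\]
Then each $F_\tau$ is an ideal, $\Omega\notin F_\tau$, and $F$ is $\bP^1_n$.
\end{claim}

The first assertion holds because $Z_{p\cup q}=Z_p\cup Z_q$. The second holds because $\mu_k(\Omega\setminus Z_p)=2^{-|p|}$ for large $k$.

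For the third, let $M$ be the set of pairs $(x,p)$ such that $p$ is minimal under inclusion with $x\setminus Z_p\in N$. Coding each $p$ by listing it in lexicographic order, we see that $M$ is Borel. Suppose that some $M_x$ is uncountable. By the $\Delta$-system lemma, it contains distinct $p_0,p_1,\dots$ with a common restriction $r$ such that the functions $p_j\setminus r$ have pairwise disjoint domains of the same size $d\ge1$. For every $m\ge1$,
\[
x\setminus Z_r\ \subseteq\ \bigcup_{j<m}(x\setminus Z_{p_j})\ \cup\ \bigcap_{j<m}Z_{p_j\setminus r},
\]
so $\limsup_k\mu_k(x\setminus Z_r)\le(1-2^{-d})^m$ by independence. Hence $x\setminus Z_r\in N$, contrary to the minimality of $p_0$.

Thus the Borel set $M$ has countable sections. By the Lusin--Novikov theorem \cite[18.10]{K}, it is the union of the graphs of countably many Borel functions $g_j$ with Borel domains. Now $x\in F_\tau$ if and only if, for some $j$, we have $x\in\dom g_j$ and $g_j(x)\subseteq c(\tau,\cdot)$. This condition is $\bP^1_n$, which proves the claim.

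Suppose that $J$ is a wRK-complete $\bP^1_n$ ideal on $\omega$. Let $\tau\mapsto e_\tau$ be a Borel surjection from $2^\omega$ onto the set of partial functions from $\omega$ to $2^{<\omega}\times\Omega$. The sets
\[
G_\tau=\{x\subseteq\Omega:e_\tau^{-1}[b_\tau\times x]\in J\}
\]
are ideals, and $G$ is $\bP^1_n$. Choose a $\bP^1_{n-1}$ set $W\subseteq2^\omega\times2^\omega$ such that $\Omega\notin G_\tau\iff\exists w\,(\tau,w)\in W$. Since $z_w^0\cup z_w^1=\Omega$, the two $\bS^1_n$ sets
\[
S_i=\{(\tau,w):(\tau,w)\notin W\text{ or }z_w^i\notin G_\tau\}\qquad(i<2)
\]
cover $2^\omega\times2^\omega$. Reduction therefore gives a function $c$ with $\bD^1_n$ graph such that $(\tau,w)\in S_{c(\tau,w)}$ for all $\tau,w$. Let $F$ be as in the claim.

Formula \eqref{eq:J}, with $F_\sigma$ in place of $I_\sigma$ and $2^{<\omega}\times\Omega$ in place of $D$, defines a $\bP^1_n$ ideal $J'$ such that $b_\sigma\times x\in J'\iff x\in F_\sigma$. Some $e_\tau$ reduces $J'$ to $J$, and for this $\tau$ we have $F_\tau=G_\tau$. Hence $\Omega\notin G_\tau$, so there is $w$ with $(\tau,w)\in W$. But then $z_w^{c(\tau,w)}$ lies in $F_\tau$ and not in $G_\tau$, a contradiction.

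The last sentence of the proposition follows from (F3) and Theorem~\ref{thm:pi}.
\end{proof}

\end{document}
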